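\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\begin{document}

\title{On Strategyproof Kidney Exchange \\ Beyond Pairwise Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In multi-hospital kidney exchange, a hospital may withhold some of its patient--donor pairs and arrange transplants on its own.
If all exchanges are pairwise, a randomized strategyproof mechanism is known to achieve half of the optimal number of transplants.
We prove that no constant fraction is achievable once longer cycles are allowed, even with two hospitals.
For cycles of length up to three, the best approximation ratio on instances with $m$ pairs is $\Theta(m)$, and for any larger length limit, no function of $m$ bounds the ratio.
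\end{abstract}

\section{Introduction}
\label{sec:intro}

One of the best-known applications of market design is \emph{kidney exchange}, in which patients with willing but incompatible donors trade donors along cycles.
A large pool offers more cycles than a small one, so hospitals are asked to submit their patient--donor pairs to a common clearinghouse.
A hospital that cares about its own patients may nevertheless prefer to keep some pairs back, and the resulting fragmentation is a documented source of lost transplants \cite{agarwal2019failure,ashlagi2014free}.
A mechanism is \emph{strategyproof} if withholding pairs never pays, even though a hospital can afterwards arrange exchanges among its withheld pairs and those of its pairs that the mechanism left unmatched.

Strategyproof mechanisms cannot always maximize the number of transplants.
When all exchanges are pairwise, however, they can come within a small factor.
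Ashlagi et al.~\cite{ashlagi2015mix} showed that their randomized mechanism \textsc{Mix-and-Match} is strategyproof and provides a $2$-approximation for any number of hospitals.
Caragiannis et al.~\cite{caragiannis2015improved} improved the ratio to $3/2$ for two hospitals.
Esfandiari and Kortsarz~\cite{esfandiari2015risk} reduced the variance of the hospitals' utilities, and gave a deterministic $2$-approximation under which withholding brings only a small additive gain.

The restriction to pairwise exchanges is a serious one, since three-way cycles are used in practice and substantially increase the number of transplants \cite{abraham2007clearing,roth2007efficient}.
Already in the 2010 version of their paper, Ashlagi et al.~\cite{ashlagi2015mix} left the extension to longer cycles as an open direction.
Ashlagi and Roth~\cite{ashlagi2014free} showed that with cycles of length up to $L$, guaranteeing each hospital what it can achieve alone may cost a factor of $L-1$.
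We know of no published lower bound that grows with the size of the instance when $L$ is fixed.
Positive results have been obtained under other assumptions, including random and semi-random graphs \cite{ashlagi2014free,blum2021semi,toulis2015design}, credits that carry over between rounds \cite{hajaj2015credit}, and models in which the strategic agents are individual patients \cite{caragiannis2026dual}.
Is there a strategyproof mechanism with a constant approximation ratio for longer cycles in the original model?

Our approach to this question has a parallel in fair division.
Suksompong and Teh~\cite{suksompong2022binary} proved that under binary valuations, a version of maximum weighted Nash welfare is both group-strategyproof and \emph{resource-monotone}, meaning that extra goods hurt no agent.
They obtained the two properties from a single argument: compare the outcomes on two related instances, discard cycles because they change no count, and examine the net transfer along the remaining paths.
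A hospital also has a binary valuation, as it counts its own patients and no others.
We construct instances in which cycles inside a hospital can be discarded in a similar sense, so that only the net transfer between hospitals matters.
On these instances strategyproofness \emph{forces} a form of resource-monotonicity, and this turns out to rule out almost all trade.

\subsection{Our Contributions}

We answer the question in the negative and determine the order of the best ratio for every length limit $L\ge 3$.
Our lower bounds need only two hospitals, count all transplants equally, and make no computational assumption.
\begin{itemize}
\item First, let $L\ge 4$, or let the length be unrestricted.
For every randomized strategyproof mechanism, there are instances consisting of a single four-way cycle that the mechanism selects with arbitrarily small probability (Theorem~\ref{thm:four}).
The approximation ratio is therefore infinite already on instances with four pairs.
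\item Second, let $L=3$.
When offered any number of disjoint three-way cycles, no randomized strategyproof mechanism can guarantee to select more than three of them in expectation.
The ratio on instances with $m$ pairs is therefore $\Omega(m)$ (Theorem~\ref{thm:three}).
A polynomial lower bound remains even if the mechanism only has to handle instances up to a known size (Corollary~\ref{cor:known}).
\item Third, we give a strategyproof mechanism with ratio at most $4m$ for $L=3$ and any number of hospitals, so the linear bound is tight (Theorem~\ref{thm:upper}).
Randomization is necessary for any finite ratio (Proposition~\ref{prop:det}).
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

We use the model of Ashlagi et al.~\cite{ashlagi2015mix}, with directed cycles in place of edges.
Fix a number $n\ge 2$ of \emph{hospitals} and a length limit $L\in\{3,4,\dots\}\cup\{\infty\}$.
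An \emph{instance} is a finite directed graph $G$ without loops, whose vertex set $V$ is partitioned into possibly empty sets $V_1,\dots,V_n$.
The vertices in $V_i$ are the pairs of hospital~$i$, and an arc $u\to v$ means that the donor of $u$ is compatible with the patient of $v$.
Vertices are named by positive integers.
A \emph{copy} of an instance is obtained by renaming its vertices without changing their owners.

An \emph{exchange} $M$ is a collection of vertex-disjoint directed cycles, each of length at most $L$.
We write $V(M)$ for the set of vertices that it covers.
The \emph{utility} of hospital~$i$ is $u_i(M)=|V_i\cap V(M)|$.
For $U\subseteq V$, let $\omega(U)$ be the largest number of vertices covered by an exchange in the induced subgraph $G[U]$.
If hospital~$i$ follows $M$ with an optimal exchange among its own remaining vertices, it obtains
\[
\widehat{u}_i(M)=u_i(M)+\omega(V_i\setminus V(M)).
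\]
A \emph{mechanism} $f$ maps each instance $G$ to a random exchange $f(G)$ in $G$.
Its output may depend on the names of the vertices.

\begin{definition}[Strategyproofness]
A mechanism $f$ is \emph{strategyproof} if for every instance $G$, every hospital $i$, and every $D\subseteq V_i$,
\[
\E[u_i(f(G))]\ge \E[\widehat{u}_i(f(G-D))],
\]
where $\widehat{u}_i$ is evaluated in $G$.
\end{definition}

\begin{definition}[Approximation ratio]
The \emph{approximation ratio} $\alpha_f(m)$ is the supremum of $\omega(V)/\E[|V(f(G))|]$ over all instances with at most $m$ vertices and $\omega(V)>0$.
A quotient with denominator zero is infinite.
\end{definition}

Our instances are built from two fixed directed graphs, which we call \emph{templates}.
The \emph{small template} has nodes $p,a,c,d$ and arcs
\[
p\to a\to c\to p,\qquad c\to d\to c.
\]
The \emph{large template} has three further nodes $b,e,g$ and the further arcs
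\[
p\to b\to c,\qquad a\to b\to e\to a,\qquad e\to g\to e.
\]
The \emph{basic cycles} of a template are its cycles of length at most three.
They are $pac$ and $cd$ in the small template, and $pac$, $pbc$, $abe$, $cd$, and $eg$ in the large one.

Each node has a \emph{charge} $(s,t)\in\mathbb{Z}^2$, which determines its \emph{high weight} and its \emph{low weight} as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|cccccc}
node & $p$ & $a,b$ & $c$ & $d$ & $e$ & $g$\\
\hline
charge $(s,t)$ & $(1,0)$ & $(0,1)$ & $(-1,-1)$ & $(1,1)$ & $(0,-2)$ & $(0,2)$\\
$w^\hi=s$ & $1$ & $0$ & $-1$ & $1$ & $0$ & $0$\\
$w^\lo=t$ (small) & $0$ & $1$ & $-1$ & $1$ & & \\
$w^\lo=\frac{s+t}{2}$ (large) & $\frac12$ & $\frac12$ & $-1$ & $1$ & $-1$ & $1$
\end{tabular}
\end{center}
Every basic cycle has total charge $(0,0)$, and every weight is at most $1$.

A \emph{block} over a template is a nonempty finite directed graph in which each vertex has a node of the template as its \emph{type}, and an arc $u\to v$ may be present only if the template has an arc from the type of $u$ to the type of $v$.
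Vertices inherit the charge and weights of their types, and we extend both to sets by summation.
A disjoint union of blocks over the same template is again a block.

We need two facts about blocks.
The first lets us discard cycles.

\begin{lemma}
\label{lem:charge}
In a block over the small template, every cycle has charge $(0,0)$, and every directed path whose first and last vertices have type $p$ has charge $(1,0)$.
The same holds over the large template for cycles and paths with at most three vertices.
\end{lemma}

\begin{proof}
The types along a cycle form a closed walk in the template.
In the small template, every closed walk decomposes into basic cycles, as there are no other cycles.
In the large template, a closed walk of length at most three is itself a basic cycle.
Either way, the charge is $(0,0)$.
The types along a path as in the statement form a closed walk, possibly of length zero, with $p$ counted one extra time.
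Its charge is thus that of $p$. \hfill$\square$
\end{proof}

Since no weight exceeds $1$, the size of a set is at least its weight.
The second fact is that a hospital with suitable spare vertices can attain this bound, no matter which vertices the mechanism leaves to it.

\begin{lemma}
\label{lem:padding}
Let $B$ be a block and let $w\in\{w^\hi,w^\lo\}$.
There is a block $B\cup W$ over the same template, which has at most $202|B|$ vertices and contains $B$ as an induced subgraph, with the following property.
For every $U\subseteq B$, all but at most $\lceil w(U\cup W)\rceil$ vertices of $U\cup W$ can be covered by disjoint cycles of length at most three inside $U\cup W$.
\end{lemma}

We call the set $W$ of new vertices a \emph{high} or \emph{low padding} of $B$, according to the choice of $w$.

\begin{proof}
Let $N=|B|$.
The set $W$ consists of $15N$ disjoint copies of each basic cycle, together with $6N$ \emph{extra} vertices.
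If $w=w^\hi$, then $4N$ extra vertices have type $p$ and $2N$ have type $a$.
If $w=w^\lo$, then $2N$ have type $p$ and $4N$ have type $a$.
We add every arc that the template permits and that has at least one end in $W$.
The basic cycles have total length at most $13$, so $|W|\le 13\cdot 15N+6N=201N$.

Fix $U\subseteq B$.
We first replace the vertices of $U$ by vertices of $W$.
Set aside $N$ copies of each basic cycle.
For each $v\in U$, take a different one of these copies that contains a vertex $v'$ of the same type as $v$.
Use this cycle with $v$ in place of $v'$, which releases $v'$.
Use all other copies that were set aside as they are.
Let $U^*$ consist of the released vertices and the extra vertices.
It remains to cover $U^*$ and the other $14N$ copies of each basic cycle.
Among these vertices every permitted arc is present, so only their types matter.

We have $|U^*|\le 7N$, and $U^*$ has the same charge as $U\cup W$; call it $(s,t)$.
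The charge $(s_0,t_0)$ of $U$ satisfies $|s_0|\le N$, $|t_0|\le 2N$, and $|s_0-t_0|\le 2N$.
We choose a multiset $Q$ of types with charge $(s,t)$ as follows.
\begin{description}
\item[Case 1: $w=w^\hi$.]
Here $(s,t)=(s_0+4N,t_0+2N)$, so $s\ge t\ge 0$.
Let $Q$ contain $t$ copies of $d$ and $s-t$ copies of $p$.
\item[Case 2: $w=w^\lo$.]
Here $(s,t)=(s_0+2N,t_0+4N)$, so $t\ge s\ge 0$.
Let $Q$ contain $s$ copies of $d$.
For the small template, add $t-s$ copies of $a$.
For the large template, add $\lfloor (t-s)/2\rfloor$ copies of $g$, and one copy of $a$ if $t-s$ is odd.
\end{description}
In both cases, $|Q|=\lceil w(U^*)\rceil=\lceil w(U\cup W)\rceil$.
In particular, $|Q|\le |U^*|\le 7N$.

For each type $x$, let $\Delta_x$ be its multiplicity in $U^*$ minus its multiplicity in $Q$.
The vector $\Delta$ has charge $(0,0)$, and $\sum_x|\Delta_x|\le 14N$.
Define
\begin{gather*}
z_{cd}=\Delta_d,\qquad z_{eg}=\Delta_g,\qquad z_{abe}=\Delta_e-z_{eg},\\
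z_{pbc}=\Delta_b-z_{abe},\qquad z_{pac}=\Delta_c-z_{cd}-z_{pbc}.
\end{gather*}
For the small template $\Delta_b=\Delta_e=\Delta_g=0$, so only $z_{cd}$ and $z_{pac}$ can be nonzero.
Each $z_C$ is a signed sum of distinct coordinates of $\Delta$, so $|z_C|\le 14N$.

Let $\mathbf{1}_C$ be the incidence vector of the basic cycle $C$.
By construction, $\Delta-\sum_C z_C\mathbf{1}_C$ vanishes outside the coordinates $p$ and $a$.
Its charge is $(0,0)$, so it vanishes in these two coordinates as well.
Consequently, the vertices that remain to be covered can be regrouped into $14N+z_C\ge 0$ copies of each basic cycle $C$ and a set whose multiset of types is $Q$.
Only this last set is left uncovered. \hfill$\square$
\end{proof}

\section{Monotonicity}
\label{sec:mono}

We now describe instances on which additional vertices cannot reduce a weighted amount of trade, apart from a rounding error when $L=3$.
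In this section and the next, only hospitals $1$ and $2$ own vertices, and $r$ is a positive integer.

\begin{definition}[Market]
A \emph{market} is an instance with $V_1=Z\cup X$ and $V_2=S\cup Y$, where the four sets are disjoint, $|Z|=r$, and $X$ induces a block over the small template.
\begin{itemize}
\item If $L\ge 4$, then $Y$ induces a block over the small template.
Every arc not inside a block goes from $Z$ to $X$, from $X$ to $S$, from $S$ to $Y$, or from $Y$ to $Z$.
\item If $L=3$, then $Y$ induces a block over the large template and $S=\emptyset$.
Every arc not inside a block goes from $Z$ to $X$, from $X$ to $Y$, or from $Y$ to $Z$.
\end{itemize}
In both cases, arcs enter and leave the blocks only at vertices of type $p$.
The \emph{volume} of an exchange is the number of vertices of $Z$ that it covers.
\end{definition}

\begin{definition}[Double]
\label{def:double}
The \emph{double} of a market is formed in two steps.
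\begin{enumerate}
\item Take two copies of the market that share the set $Z$ and are otherwise disjoint.
Call them sides $1$ and $2$.
\item For $i\in\{1,2\}$, add a high padding to the block of hospital $i$ on side $i$, and a low padding to its block on the other side.
The new vertices belong to hospital $i$.
\end{enumerate}
We write $X_j,S_j,Y_j$ for the sets on side $j$, including the padding.
\end{definition}

The double is itself a market, with $X=X_1\cup X_2$, $S=S_1\cup S_2$, and $Y=Y_1\cup Y_2$.
It has at most $404$ times as many vertices as the original market.
When we double repeatedly, ``padding'' always refers to the most recent step.

Let $G$ be a double.
For an exchange $M$ in $G$, let $y_j(M)$ be the number of its arcs from $Z$ to $X_j$, and define the \emph{scores}
\[
\sigma_1(M)=2y_1(M)+y_2(M),\qquad \sigma_2(M)=y_1(M)+2y_2(M).
\]
Define a weight function $w$ on $G$ by using $w^\hi$ on $X_1\cup Y_2$, $w^\lo$ on $X_2\cup Y_1$, and weight $1$ on each vertex of $Z\cup S$.
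Finally, let
\[
(\gamma_i,\varepsilon_i)=
\begin{cases}
(1/2,\,1) & \text{if } L=3 \text{ and } i=2,\\
(1,\,0) & \text{otherwise.}
\end{cases}
\]

\begin{lemma}
\label{lem:transfer}
Every exchange $M$ in $G$ has volume $y_1(M)+y_2(M)$, and exactly $y_j(M)$ of its arcs enter $Y_j$.
Moreover, $w(V_i\cap V(M))=\gamma_i\,\sigma_i(M)$ for $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Write $y_j=y_j(M)$.
An exchange enters any set of vertices as often as it leaves it.
Hence exactly $y_j$ of its arcs enter each of $X_j$ and $Y_j$, and also $S_j$ if $L\ge 4$.
No arc lies inside $Z$ or inside $S$.
So $M$ covers $y_1+y_2$ vertices of $Z$, and equally many of $S$ if $L\ge 4$.

The restriction of $M$ to $X_j$ or to $Y_j$ consists of some cycles and $y_j$ paths that begin and end at vertices of type $p$.
The large template is used only when $L=3$, so Lemma~\ref{lem:charge} applies to all of them.
Thus the covered part of each of these two blocks has charge $(y_j,0)$.

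For hospital~$1$, the covered parts of $Z$, $X_1$, and $X_2$ have weights $y_1+y_2$, $y_1$, and $0$.
For hospital~$2$ with $L\ge 4$, the covered parts of $S$, $Y_1$, and $Y_2$ have weights $y_1+y_2$, $0$, and $y_2$.
For hospital~$2$ with $L=3$, the covered parts of $Y_1$ and $Y_2$ have weights $y_1/2$ and $y_2$.
In each case the sum is $\gamma_i\sigma_i(M)$. \hfill$\square$
\end{proof}

The promised form of resource-monotonicity follows.

\begin{lemma}
\label{lem:mono}
Let $f$ be strategyproof, let $G$ be a double, and let $i\in\{1,2\}$.
Let $H$ be an induced subgraph of $G$ that contains all of $V_i$, and let $D\subseteq V_i$ contain both paddings of hospital $i$.
Then
\[
\E[\sigma_i(f(H))]\ge \E[\sigma_i(f(H-D))]-\varepsilon_i.
\]
\end{lemma}

\begin{proof}
Let $K=|V_i|-w(V_i)$.
Any exchange $M$ in $H$ leaves at least $w(V_i\setminus V(M))$ vertices of $V_i$ uncovered, because no weight exceeds $1$.
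By Lemma~\ref{lem:transfer},
\begin{equation}
\label{eq:truth}
u_i(M)\le |V_i|-w(V_i\setminus V(M))=K+\gamma_i\sigma_i(M).
\end{equation}

Now let $M'$ be an exchange in $H-D$.
In each of the two blocks of hospital $i$, the vertices not covered by $M'$ include the entire padding.
By Lemma~\ref{lem:padding}, the hospital can reduce their number to at most their total weight, rounded up.
Rounding has an effect only for the low weight of the large template, that is, for $Y_1$ when $L=3$, and there it adds at most $1/2$.
The hospital's uncovered vertices outside the blocks have weight $1$ each.
Therefore
\begin{equation}
\label{eq:lie}
\widehat{u}_i(M')\ge |V_i|-w(V_i\setminus V(M'))-\gamma_i\varepsilon_i=K+\gamma_i\bigl(\sigma_i(M')-\varepsilon_i\bigr).
\end{equation}
Strategyproofness at $H$ gives $\E[u_i(f(H))]\ge\E[\widehat{u}_i(f(H-D))]$.
Substituting (\ref{eq:truth}) and (\ref{eq:lie}), subtracting $K$, and dividing by $\gamma_i$ proves the lemma. \hfill$\square$
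\end{proof}

\section{Inapproximability}
\label{sec:lower}

Let $G_0$ be the market consisting of $r$ disjoint cycles and no other arcs.
Each cycle has one vertex in each of $Z$, $X$, and $Y$, and one in $S$ if $L\ge 4$.
All vertices of $X$ and $Y$ have type $p$.
For $h\ge 0$, let $G_{h+1}$ be the double of $G_h$.

Fix a strategyproof mechanism $f$.
Let $\mu_h$ be the infimum of the expected volume of $f(G)$ over all copies $G$ of $G_h$, and let $\varepsilon=\varepsilon_1+\varepsilon_2$.
Thus $\varepsilon=1$ if $L=3$, and $\varepsilon=0$ otherwise.

In a double, each hospital can shut down the side that it likes less, and the mechanism must compensate both hospitals for not doing so.
Playing two such deviations against each other is also the basis of the pairwise lower bounds of Ashlagi et al.~\cite{ashlagi2015mix}, who attribute their example to Roth, S\"onmez, and \"Unver.
The difference here is that the argument can be repeated, because each new padding overrides the preferences created by the earlier ones.

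\begin{lemma}
\label{lem:growth}
For every $h\ge 0$, we have $\mu_{h+1}\ge \frac43\mu_h-\varepsilon$.
\end{lemma}

\begin{proof}
Let $G$ be a copy of $G_{h+1}$, with the notation of Definition~\ref{def:double}.
Let $F_j$ be the subgraph induced by $Z$ and side $j$ without its paddings.
This is a copy of $G_h$, so $\E[y_j(f(F_j))]\ge\mu_h$.

Let $H_1$ be obtained from $G$ by deleting $X_2$ and the padding of $X_1$.
It contains all of $V_2$, and $F_1$ is obtained from it by deleting $S_2$, $Y_2$, and the padding of $Y_1$.
Every exchange in $H_1$ has $y_2=0$, and hence $\sigma_2=y_1$ and $\sigma_1=2y_1$.
Applying Lemma~\ref{lem:mono} to hospital~$2$ and the graphs $H_1$ and $F_1$ gives
\[
\E[y_1(f(H_1))]\ge\mu_h-\varepsilon_2.
\]
Applying it to hospital~$1$ and the graphs $G$ and $H_1$ then gives
\begin{equation}
\label{eq:one}
\E[2y_1(f(G))+y_2(f(G))]\ge 2(\mu_h-\varepsilon_2)-\varepsilon_1.
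\end{equation}

Similarly, let $H_2$ be obtained from $G$ by deleting $S_1$, $Y_1$, and the padding of $Y_2$.
It contains all of $V_1$, and $F_2$ is obtained from it by deleting $X_1$ and the padding of $X_2$.
Every exchange in $H_2$ has $y_1=0$ by Lemma~\ref{lem:transfer}.
Lemma~\ref{lem:mono} for hospital~$1$ gives $\E[y_2(f(H_2))]\ge\mu_h-\varepsilon_1$, and Lemma~\ref{lem:mono} for hospital~$2$ then gives
\begin{equation}
\label{eq:two}
\E[y_1(f(G))+2y_2(f(G))]\ge 2(\mu_h-\varepsilon_1)-\varepsilon_2.
\end{equation}
Adding (\ref{eq:one}) and (\ref{eq:two}) shows that three times the expected volume of $f(G)$ is at least $4\mu_h-3\varepsilon$. \hfill$\square$
\end{proof}

Lemma~\ref{lem:growth} can be rewritten as $\mu_{h+1}-3\varepsilon\ge\frac43(\mu_h-3\varepsilon)$.
On the other hand, no volume exceeds $|Z|=r$.
It follows that
\begin{equation}
\label{eq:main}
\mu_0\le 3\varepsilon+\left(\tfrac34\right)^h r\qquad\text{for every } h\ge 0,
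\end{equation}
and so $\mu_0\le 3\varepsilon$.
This yields our two main results.

\begin{theorem}
\label{thm:four}
Let $4\le L\le\infty$, and let $f$ be strategyproof.
For every $\eta>0$, there is an instance consisting of a single cycle of length four that $f$ selects with probability less than $\eta$.
In particular, $\alpha_f(m)=\infty$ for all $m\ge 4$.
\end{theorem}

\begin{proof}
Take $r=1$.
Then $G_0$ is a cycle of length four, and the expected volume is the probability that it is selected.
Since $\varepsilon=0$, we have $\mu_0=0$. \hfill$\square$
\end{proof}

If $f$ ignores the names of the vertices, it thus never selects this cycle, even though the cycle serves every patient in the instance.

\begin{theorem}
\label{thm:three}
Let $L=3$, and let $f$ be strategyproof.
For every $r\ge 1$ and $\eta>0$, there is an instance consisting of $r$ disjoint cycles of length three, of which $f$ selects fewer than $3+\eta$ in expectation.
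In particular, $\alpha_f(m)\ge\frac13\lfloor m/3\rfloor$ for all $m\ge 3$.
\end{theorem}

\begin{proof}
The volume of an exchange in $G_0$ is its number of cycles, and $\mu_0\le 3\varepsilon=3$.
The optimal exchange uses all $r$ cycles.
For the bound on $\alpha_f(m)$, take $r=\lfloor m/3\rfloor$ and let $\eta$ tend to zero. \hfill$\square$
\end{proof}

\begin{remark}
Allowing a small additive gain from withholding, as in \cite{esfandiari2015risk}, does not restore a constant ratio.
If a hospital can gain at most $\delta$ in expectation, the proof of Lemma~\ref{lem:mono} applies with $\varepsilon_i+2\delta$ in place of $\varepsilon_i$ in its conclusion.
Hence $\mu_0\le 3+12\delta$, and the ratio is $\Omega(m/(1+\delta))$ for every $L\ge 3$.
\end{remark}

Both theorems use strategyproofness on large instances to draw a conclusion about small ones.
One might hope to escape them by fixing the size of the pool in advance, but the loss is then still polynomial.

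\begin{corollary}
\label{cor:known}
Let $L\ge 3$.
If $f$ is defined and strategyproof only on instances with at most $m$ vertices, then $\alpha_f(m)=\Omega(m^{1/22})$, where the implied constant is absolute.
\end{corollary}

\begin{proof}
Suppose that $\alpha=\alpha_f(m)$ is finite.
Let $r=\lceil 6\alpha\rceil$, and let $h$ be the smallest integer with $(4/3)^h>2\alpha$.
The proof of (\ref{eq:main}) for this $h$ uses only induced subgraphs of copies of $G_0,\dots,G_h$.
So if $G_h$ had at most $m$ vertices, we would obtain
\[
\frac{r}{\alpha}\le\mu_0\le 3+\left(\tfrac34\right)^h r<\frac{r}{2\alpha}+\frac{r}{2\alpha},
\]
which is impossible.
Hence $m<4r\cdot 404^h$.
Since $404<(4/3)^{21}$ and $(4/3)^h\le 8\alpha/3$, we get $m<28\alpha\,(8\alpha/3)^{21}$. \hfill$\square$
\end{proof}

\section{Tightness}
\label{sec:upper}

Throughout this section, $L=3$ and the number of hospitals is arbitrary.
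We show that a strategyproof mechanism can secure a constant expected number of transplants whenever some transplant is possible.

Call a cycle of length at most three \emph{external} if it meets at least two hospitals.
The \emph{gain} of hospital $i$ from such a cycle $C$ is
\[
g_i(C)=|V_i\cap C|+\omega(V_i\setminus C)-\omega(V_i).
\]
We have $g_i(C)\le|V_i\cap C|$, and $g_i(C)=0$ if $C$ does not meet $V_i$.
We also set $g_i(\emptyset)=0$.
At most one hospital has two vertices on $C$.
Every other hospital can gain at most $1$, so its preference is binary.
This lets us use lexicographic tie-breaking as Suksompong and Teh~\cite{suksompong2022binary} do: a profitable deviation would require two outcomes to be ranked in opposite ways before and after it.
The random labeling of hospitals in Algorithm~\ref{alg:one} follows \textsc{Mix-and-Match}~\cite{ashlagi2015mix}.

\begin{algorithm}[tb]
\caption{\texttt{OneCycle}}
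\label{alg:one}
\textbf{Input}: Reported instance $G$\\
\textbf{Output}: Exchange in $G$ with cycles of length at most three
\begin{algorithmic}[1]
\STATE Give each hospital a label from $\{1,2\}$, independently and uniformly at random.
\STATE Call an external cycle $C$ \emph{acceptable} if, for every hospital $i$ that it meets, $|V_i\cap C|$ equals the label of $i$ and $g_i(C)\ge 1$. If $C$ meets a hospital with label $2$, call this hospital its \emph{leader}.
\STATE Rank the acceptable cycles by increasing index of the leader, with leaderless cycles last. Rank cycles with the same leader by decreasing gain of the leader. Break the remaining ties by a total order on all possible cycles that is fixed in advance.
\STATE Let $C$ be the first acceptable cycle, or $C=\emptyset$ if there is none.
\STATE \textbf{return} $C$ together with an optimal exchange in $G[V_i\setminus C]$ for each hospital $i$.
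\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:upper}
For $L=3$, Algorithm~\ref{alg:one} is strategyproof for every outcome of its random choices, and its approximation ratio is at most $4m$.\footnote{The algorithm computes optimal exchanges within hospitals, which is NP-hard for $L=3$ \cite{abraham2007clearing}. This cannot be avoided: if one hospital owns all vertices, every strategyproof mechanism must return an optimal exchange.}
\end{theorem}

\begin{proof}
Fix the labels, an instance $G$, a hospital $i$, and a set $D\subseteq V_i$.
Let $C$ and $C'$ be the cycles chosen on $G$ and $G-D$, respectively, and let $g_i$ denote the gain in $G$.
Hospital $i$ obtains $\omega(V_i)+g_i(C)$ by reporting truthfully.
If it withholds $D$, all cycles other than $C'$ that cover its vertices lie in $V_i\setminus C'$, so it obtains at most $\omega(V_i)+g_i(C')$.

Assume that $g_i(C')>g_i(C)$.
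As $g_i(C)\ge 0$, we have $g_i(C')\ge 1$.
The gains of the other hospitals do not depend on the report of $i$.
Thus $C'$ is acceptable in $G$, so $C$ is nonempty and is ranked before $C'$ in $G$.
\begin{description}
\item[Case 1: $C$ meets $V_i$.]
Then $g_i(C)\ge 1$, so $g_i(C')\ge 2$ and $i$ has label $2$.
Hence $i$ is the leader of both cycles, and $C'$ is ranked before $C$ in $G$, a contradiction.
\item[Case 2: $C$ does not meet $V_i$.]
Then $C$ is present and acceptable in $G-D$.
The gain of hospital $i$ is used only to compare two cycles that are both led by $i$.
So $C$ is also ranked before $C'$ in $G-D$, contradicting the choice of $C'$.
\end{description}
This proves strategyproofness.

For the ratio, suppose that $\omega(V)>0$.
If $\omega(V_i)>0$ for some $i$, the output always covers at least $\omega(V_i)\ge 2$ vertices.
Otherwise, there is an external cycle $C$, and $g_i(C)=|V_i\cap C|$ for all $i$.
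With probability at least $1/8$, the labels of the hospitals that $C$ meets make it acceptable, and then the output covers at least two vertices.
Either way, the expected number of covered vertices is at least $1/4$, while $\omega(V)\le m$. \hfill$\square$
\end{proof}

Even this weak guarantee is out of reach without randomization.

\begin{proposition}
\label{prop:det}
For $L=3$, every deterministic strategyproof mechanism $f$ has $\alpha_f(5)=\infty$.
\end{proposition}

\begin{proof}
Let $G$ have $V_1=\{x_1,x_2,x_3\}$ and $V_2=\{v_1,v_2,v_3,v_4\}$, and let its arcs be those of the cycles
\[
C=(x_1,x_2,v_1),\qquad (v_1,v_2),\qquad (v_2,v_3),\qquad C'=(v_3,v_4,x_3).
\]
These are its only cycles.
Assume that $\alpha_f(5)$ is finite.
Then $f$ selects a cycle in every induced subgraph of $G$ that contains one and has at most five vertices.

In $G-x_3$, hospital~$2$ can withhold $v_2,v_3,v_4$, so that $C$ is selected, and then use $(v_2,v_3)$ to obtain utility $3$.
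Every exchange in $G-x_3$ that gives it this utility contains $C$.
So $f(G-x_3)$ contains $C$, and hospital~$1$ can obtain utility $2$ in $G$ by withholding $x_3$.
It follows that $f(G)$ contains $C$.

In $G$, hospital~$2$ can withhold $v_1,v_2$, so that $C'$ is selected, and then use $(v_1,v_2)$ to obtain utility $4$.
Hence $f(G)$ covers all of $V_2$.
Covering $v_4$ requires $C'$, and covering $v_2$ then requires $(v_1,v_2)$, which intersects $C$.
This is a contradiction. \hfill$\square$
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

The worst-case cost of strategyproofness in multi-hospital kidney exchange depends sharply on the permitted cycle length.
For randomized mechanisms and any number $n\ge 2$ of hospitals, the best approximation ratio is at most $2$ for pairwise exchanges \cite{ashlagi2015mix}, is $\Theta(m)$ for cycles of length up to three, and is infinite beyond that.
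The lower bounds rely on a defining feature of the model of Ashlagi et al., namely that a hospital may combine its withheld pairs with those that the mechanism leaves unmatched.

Two questions arise from the construction.
\begin{itemize}
\item We did not optimize the exponent in Corollary~\ref{cor:known}.
For $L=3$ and a pool whose maximum size $m$ is known, the best ratio lies between $\Omega(m^{1/22})$ and $O(m)$.
What is its order of growth?
\item Our paddings make the graph within each hospital dense.
It would be interesting to know whether a constant ratio is achievable in this model when every vertex has bounded degree.
\end{itemize}

\end{document}
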